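# Off-diagonal eigenvector overlaps of $R$-diagonal random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the two-point eigenvector correlation function of Chalker and Mehlig for $X=UT$, where $U$ is a Haar unitary and the singular values of $T$ are prescribed. We prove the formula predicted by Nowak and Tarnowski. For these matrices we also prove their conjecture that the correlation function is universal on the scale of the eigenvalue spacing, in the bulk and at the edge. In the bulk, one asymptotic formula holds at all distances. The proofs rest on an exact reduction from $X$ to $X^*X$.

## 1. Introduction

Almost thirty years ago Chalker and Mehlig [6] began the statistical study of the eigenvectors of non-normal random matrices. If $X$ has simple eigenvalues $\lambda_1,\dots,\lambda_N$ and spectral idempotents $P_1,\dots,P_N$, its *overlaps* are $O_{ij}=\mathrm{Tr}(P_iP_j^*)$. The diagonal overlaps are the squared condition numbers of the eigenvalues. The off-diagonal ones are needed whenever $X$ and $X^*$ occur together, since
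$$\mathrm{Tr}\,f(X)g(X)^*=\sum_{i,j}f(\lambda_i)\overline{g(\lambda_j)}\,O_{ij}.$$
The subject of this article is the *two-point eigenvector correlation function*
$$D_N(z_1,z_2)=\mathrm E\sum_{i\ne j}O_{ij}\,\delta(z_1-\lambda_i)\,\delta(z_2-\lambda_j).$$

We work with the matrices $X=UT$ of the single ring theorem [11], whose limits are the $R$-diagonal operators. Their eigenvalues fill a ring. Let $F$ be the limiting fraction of eigenvalues of modulus at most $|z|$, and let $O_1(z)=F(1-F)/(\pi|z|^2)$ be the one-point function of [3]. By summing planar diagrams, Nowak and Tarnowski [15] predicted that for $z_1\neq z_2$
$$\lim_N\frac{D_N(z_1,z_2)}N=\frac1\pi\,\partial_{\bar z_1}\partial_{z_2}\frac{\bar z_1(z_1-z_2)O_1(z_1)+z_2(\bar z_1-\bar z_2)O_1(z_2)}{|z_1-z_2|^2\,(F_1-F_2)} .\tag{1.1}$$
They also conjectured that at distances of order $N^{-1/2}$ the function $D_N$ has one universal form in the bulk and another at the edge.

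Rigorous asymptotics are available for exactly solvable ensembles. The Ginibre ensemble is treated by Bourgade and Dubach [4] and by Akemann, Tribe, Tsareas and Zaboronski [1]. For spherical and truncated unitary matrices see Dubach [7] and Noda [14]. These works use product formulas for the overlaps given the eigenvalues, and no such formula is available for prescribed singular values. Osman [16] proved universality of the *diagonal* overlap for matrices with independent entries. Universal forms for other symmetry classes are proposed in [5]. To our knowledge, (1.1) and the two conjectures have remained unproved for general singular values.

We assume only that the singular values are bounded and have a non-degenerate limit distribution. We prove:

1. formula (1.1), pointwise, including the case $|z_1|=|z_2|$;
2. bulk universality, together with the crossover to (1.1) at all intermediate distances;
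3. universality at the edge.

Our reduction from $X$ to $X^*X$ resembles a result of Arizmendi and Mingo [2]. They showed that the passage from an $R$-diagonal operator $a$ to the positive operator $aa^*$ still works for quantities with two boundary circles. They also related it to the even operator $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$. The function $D_N$ is also a two-boundary quantity, but moment expansions do not reach points inside the ring. We perform our reduction at fixed $N$, using characteristic polynomials and Zirnbauer's colour–flavour transformation [17]. The combination of a partial Schur decomposition, a duality formula and integrals over spheres follows Fyodorov [8, 9] and Maltsev and Osman [13].

**Outline of the paper.** Section 2 fixes notation and recalls two tools, and Section 3 states the results. In Section 4 we express $D_N$ exactly in terms of $X^*X$. Section 5 contains the lemmas needed to analyse this expression. Sections 6 and 7 treat the bulk and the edge, and Section 8 gives examples.

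## 2. Preliminaries

### 2.1. The single ring

Throughout, $U$ is Haar distributed on $U(N)$, and $T=T_N$ is deterministic and invertible with $\sup_N\|T_N\|<\infty$. We put $X=UT$ and $W=X^*X=T^*T$. We assume that the eigenvalue distribution $\mu_N$ of $W$ converges weakly to a measure $\mu$ that is not a point mass. The eigenvalues of $X$ are almost surely simple, because the discriminant is a non-zero polynomial in $U$ and $U(N)$ is Zariski dense.

Write $\langle\,\cdot\,\rangle$ for the integral in the variable $w$ against $\mu$. Let $r_+^2=\langle w\rangle$, $r_-^{-2}=\langle w^{-1}\rangle$ and $\mathcal R=\{r_-<|z|<r_+\}$. For $r_-^2<s<r_+^2$, the strictly concave function $f\mapsto\langle\log((1-f)w+fs)\rangle$ attains its maximum $L(s)$ at an interior point $F(s)$ of $[0,1]$. Then $F(|z|^2)$ is the radial distribution function of Haagerup and Larsen [12], and $\rho(z)=F'(|z|^2)/\pi$ is the limiting density.

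Given $z_1,z_2\in\mathcal R$, we put
$$s_i=|z_i|^2,\quad F_i=F(s_i),\quad \omega=z_1-z_2,\quad \zeta=z_1\bar z_2,\quad\varkappa=(1-F_1)(1-F_2),$$
$$y_i=(1-F_i)w+F_is_i,\quad q_i=\frac{w-s_i}{y_i},\quad B_{ij}=\Big\langle\frac{w}{y_iy_j}\Big\rangle,\quad\nu_{ij}=\langle q_iq_j\rangle .$$
We have $\langle q_i\rangle=0$, $w/y_i=1+F_iq_i$ and $s_i/y_i=1-(1-F_i)q_i$. Averaging products of these gives
$$s_1B_{12}=1-(1-F_1)F_2\,\nu_{12},\qquad s_2B_{12}=1-F_1(1-F_2)\,\nu_{12}.\tag{2.1}$$
Subtracting, we get $(s_1-s_2)B_{12}=(F_1-F_2)\nu_{12}$. Hence $F'(s_1)=B_{11}/\nu_{11}>0$ and $\nu_{12}>0$. Also $sL'(s)=F(s)$, so $L$ is a strictly convex function of $\log s$.

Let $\tau_i=F_i/(1-F_i)$ and $t_i=s_i\tau_i$. Then $y_i=(1-F_i)(w+t_i)$ and $F_i=\langle t_i/(w+t_i)\rangle$. The divided difference of $t\mapsto\langle t/(w+t)\rangle$ is
$$k(t,t')=\Big\langle\frac w{(w+t)(w+t')}\Big\rangle .$$
We define the real-analytic function
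$$b(s_1,s_2)=\frac1{B_{12}}=\frac{\varkappa}{k(t_1,t_2)}=\frac{s_1F_1(1-F_2)-s_2F_2(1-F_1)}{F_1-F_2}.\tag{2.2}$$
In Sections 4–7 all these quantities are computed from $\mu_N$. They converge, locally uniformly and with all derivatives, to those computed from $\mu$.

### 2.2. Deflation

For a unit vector $r$, let $X_r$ be the compression of $X$ to $r^\perp$.

**Lemma 2.1.** *Let $X=UT$ be $n\times n$, with unit right eigenvectors $r_i$. Let $h\ge0$ be measurable and independent of the phase of $r$. Then*
$$\mathrm E\sum_ih(\lambda_i,r_i,X)=\mathrm E\big[\,|z|^{2-2n}\,|\det(z-X_r)|^2\,h(z,r,X)\big].$$
*On the right, $r$ is uniform on the sphere, $|z|=\|Tr\|$, the argument of $z$ is uniform, and $U$ is conditioned on $Xr=zr$.*

*Proof.* Replace $T$ by $T$ plus $\epsilon$ times a Ginibre matrix, so that $X$ has a density. The partial Schur decomposition [8] expresses the left side as an integral over $z$ and $[r]\in\mathbb{CP}^{n-1}$. The integrand is the density of $Xr$ at $zr$, times the conditional expectation of $|\det(z-X_r)|^2h$.

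By left invariance, this density is $\Gamma(n)\pi^{-n}|z|^{2-2n}$ times the density of $\|Xr\|^2$ at $|z|^2$. Since $\mathbb{CP}^{n-1}$ has volume $\pi^{n-1}/\Gamma(n)$, the formula follows for $\epsilon>0$.

Now let $h$ be continuous, with compact support in the set where $z$ is a simple eigenvalue. Both sides are then continuous in $T$, so we may let $\epsilon\to0$. Such $h$ determine the two measures. ∎

### 2.3. The colour–flavour transformation

On complex $2\times2$ matrices let $d\lambda(Q)=\det(1+QQ^*)^{-4}dQ$. This is the invariant measure of the Grassmannian, and its mass is $\pi^4/12$. Let $Z=\mathrm{diag}(z_1,z_2)$. We use the fermionic transformation of [17] (see also [10]) in its determinantal form.

**Theorem 2.2.** *For $n\times n$ matrices $C_1,C_2,C_1',C_2'$ and $V$ Haar distributed on $U(n)$,*
$$\mathrm E\prod_{a=1}^2\det(C_a-z_aV)\det(C'_a-\bar z_aV^*)=c_n\int\det\begin{pmatrix}C_1\oplus C_2&ZQ\otimes1\\-Z^*Q^*\otimes1&C'_1\oplus C'_2\end{pmatrix}\frac{d\lambda(Q)}{\det(1+QQ^*)^{n}},$$
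*where $c_n=(n+1)(n+2)^2(n+3)/\pi^4$.*

## 3. Statement of results

For large $N$ the measure defining $D_N$ has a density. Pointwise statements refer to the version given in Lemma 4.1.

**Definition 3.1.** Let
$$\Phi(x)=\int_0^1\theta e^{-x\theta}\,d\theta=\frac{1-(1+x)e^{-x}}{x^2},$$
$$\mathcal K(z_1,z_2)=\frac b\zeta-1+\Big(1-\frac{\bar z_1}{\bar z_2}\Big)\frac{\partial b}{\partial s_1}+\Big(1-\frac{z_2}{z_1}\Big)\frac{\partial b}{\partial s_2}-|\omega|^2\frac{\partial^2b}{\partial s_1\partial s_2}.$$

By (2.1), $\mathcal K(z,z)=b/|z|^2-1=O_1(z)/\rho(z)$. Our main result is the following.

**Theorem 3.2.** *Uniformly for $z_1,z_2$ in a compact subset of $\mathcal R$,*
$$D_N(z_1,z_2)=-N^3\rho(z_1)^2\,\Phi\big(\pi\rho(z_1)N|z_1-z_2|^2\big)\,\big(\mathcal K(z_1,z_2)+o(1)\big).$$

**Corollary 3.3.** *Formula (1.1) holds for all distinct $z_1,z_2\in\mathcal R$. Moreover, for $z\in\mathcal R$ and $u_1,u_2\in\mathbb C$,*
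$$N^{-3}D_N\Big(z+\frac{u_1}{\sqrt N},\,z+\frac{u_2}{\sqrt N}\Big)\longrightarrow-\rho(z)\,O_1(z)\,\Phi\big(\pi\rho(z)|u_1-u_2|^2\big).$$

*Proof.* The second claim is immediate. For the first, Theorem 3.2 gives $D_N/N\to-\mathcal K/(\pi^2|\omega|^4)$. By (2.2), $\pi$ times the fraction differentiated in (1.1) equals
$$\frac{b/\zeta-1}{|\omega|^2}+\frac{1-F_1}{z_1\bar\omega}-\frac{1-F_2}{\bar z_2\,\omega}.$$
The operator $\partial_{\bar z_1}\partial_{z_2}$ annihilates the last two terms and sends the first to $-\mathcal K/|\omega|^4$. ∎

The second limit is the bulk conjecture of [15], with distances measured in units of the local spacing. Its integral over $u_2$ is $-O_1(z)$, in agreement with the sum rule $\sum_jO_{ij}=1$.

For the edge, let $r_N^2=\mathrm{tr}\,W$ and $\nu_N=r_N^{-4}\,\mathrm{tr}\,W^2-1$, where $\mathrm{tr}=N^{-1}\mathrm{Tr}$. Let $\nu=\lim\nu_N>0$.

**Theorem 3.4.** *Let $z_j=r_N(1+u_j\sqrt{\nu_N/N})$. Then, locally uniformly in $u_1,u_2\in\mathbb C$,*
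$$N^{-5/2}D_N(z_1,z_2)\longrightarrow-r_+^{-4}\,\nu^{-3/2}\,\Psi(u_1,u_2),$$
*where the following function does not depend on $\mu$:*
$$\Psi(u_1,u_2)=\frac{e^{-2(\mathrm{Re}\,u_1)^2-2(\mathrm{Re}\,u_2)^2}}{2\pi^7}\int_{\mathbb C^{2\times2}}|J_{21}|^2\exp\Big(-\sum_{a,c}(\bar u_a+u_c)|J_{ac}|^2-\tfrac12\mathrm{Tr}(J^*J)^2\Big)\,dJ .$$

Rotation invariance gives the same limit at every point of the outer circle. If $\|T_N^{-1}\|$ is bounded, the inner circle is covered by applying the theorem to $X^{-1}$, which has the same overlaps as $X$.

## 4. From $X$ to its square

Let $r$ be a unit right eigenvector for $z_1$, and $l$ a unit left eigenvector for $z_2\ne z_1$. They are orthogonal. Relative to $\mathbb Cr\oplus\{r,l\}^\perp\oplus\mathbb Cl$,
$$X=\begin{pmatrix}z_1&a_1^*&a_0\\0&Y&a_2\\0&0&z_2\end{pmatrix}.\tag{4.1}$$
Put $\chi(z)=\det(z-Y)$ and $f(z)=a_0+a_1^*(z-Y)^{-1}a_2$. Then
$$r^*(z-X)^{-1}l=\frac{f(z)}{(z-z_1)(z-z_2)}.$$
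The overlap of the two eigenvalues is the residue at $z_1$ times the conjugate of the residue at $z_2$. Thus
$$O_{12}=-f(z_1)\overline{f(z_2)}\,/\,|\omega|^2.\tag{4.2}$$

In this section $F_1,F_2\in(0,1]$ may be arbitrary, and $y_i,q_i$ are evaluated at $w=W$. Let $\xi$ be uniform on the unit sphere, and put $\phi=(W/y_1y_2)^{1/2}\xi$. Given $\xi$, let $\eta$ be uniform on the unit sphere of $\phi^\perp$. Set
$$r=(s_1/y_1)^{1/2}\xi,\qquad l=(W/y_2)^{1/2}\eta,\qquad \mathrm E_\delta[\,\cdot\,]=\mathrm E\big[\delta(\xi^*q_1\xi)\,\delta(\eta^*q_2\eta)\,\cdot\,\big].$$
The delta functions denote the fibre integrals of the co-area formula. On their support, $r$ and $l$ are orthonormal, $r^*Wr=s_1$ and $l^*W^{-1}l=1/s_2$.

**Lemma 4.1.** *With $U$ conditioned on the form (4.1),*
$$D_N(z_1,z_2)=-\frac1{\pi^2\det y_1\det y_2}\,\mathrm E_\delta\Big[\|\phi\|^{-2}f(z_1)\overline{f(z_2)}\,|\chi(z_1)\chi(z_2)|^2\Big].$$

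*Proof.* Apply Lemma 2.1 to $X$. Given $(z_1,r)$, the matrix $(X_r^*)^{-1}$ is a Haar unitary times a fixed matrix, and its Gram matrix is the compression of $W^{-1}$ to $r^\perp$. Apply the lemma again, to its eigenvalue $1/\bar z_2$ with eigenvector $l$.

Since $|\det Y|^2=\det W/(s_1s_2)$, the intensity of pairs of eigenvalues weighted by a function $h$ is
$$\frac{s_1^{1-N}|\omega|^2}{\pi^2\det W}\;\mathrm E\Big[\delta\Big(1-\frac{r^*Wr}{s_1}\Big)\,\delta\big(1-s_2\,l^*W^{-1}l\big)\,|\chi(z_1)\chi(z_2)|^2\,h\Big],$$
where for the moment $(r,l)$ is a uniform orthonormal pair. We take $h=O_{12}$. This is permitted because, by (4.2), the resulting integrand is bounded.

If $C>0$ acts on $\mathbb C^n$ and $\xi$ is uniform, the direction $v$ of $C^{-1/2}\xi$ has density $\det C\,(v^*Cv)^{-n}$. Use this for $r$ with $C=y_1/s_1$. Use it for $l$ with the compression of $y_2/W$ to $r^\perp$, whose determinant is $s_1\|\phi\|^2\det(y_2/W)$. On the support of the delta functions, $v^*Cv=1$ and $\|C^{-1/2}\xi\|=1$ in both cases. Collecting the factors gives the claim. ∎

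The block $Y$ is again a Haar unitary times a fixed matrix, and we now replace it by its square. Define
$$p_1(t)=a_1^*(t+Y^*Y)^{-1}a_1,\qquad p_2(t)=a_2^*(t+YY^*)^{-1}a_2,$$
$$m(t)=a_0-a_1^*(t+Y^*Y)^{-1}Y^*a_2,\qquad\tilde m(t)=\overline{m(\bar t)}.$$
Let $G=(W+t)^{-1}$, write $G_{rl}=r^*Gl$ and so on, and put
$$\Gamma(t)=(1-tG_{rr})G_{ll}+tG_{rl}G_{lr}.$$

**Lemma 4.2.** *We have*
$$\det(t+Y^*Y)=\frac{\Gamma\det(W+t)}{s_1},\qquad m=-\frac{z_1G_{rl}}\Gamma,$$
$$1+p_1=\frac{s_1(G_{rr}G_{ll}-G_{rl}G_{lr})}{\Gamma},\qquad t+s_2+tp_2=\frac{1-tG_{rr}}\Gamma .$$

*Proof.* Compute $W=X^*X$ from (4.1). The middle block of $W+t$ is $t+Y^*Y+a_1a_1^*$, with determinant $(1+p_1)\det(t+Y^*Y)$. Its Schur complement is
$$\begin{pmatrix}G_{rr}&G_{rl}\\G_{lr}&G_{ll}\end{pmatrix}^{-1}=\begin{pmatrix}t&0\\0&t+s_2+tp_2\end{pmatrix}+\frac1{1+p_1}\begin{pmatrix}s_1&\bar z_1m\\z_1\tilde m&m\tilde m\end{pmatrix}.$$
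The entries $(1,1)$, $(1,2)$ and $(2,2)$ give $p_1$, $m$ and $p_2$ in turn. The determinant gives the first formula. ∎

For a $2\times2$ matrix $Q$ let $A=ZQ$, $A'=Z^*Q^*$ and $M=AA'$. Define
$$P(w)=\frac{\det(w+M)}{\det(1+QQ^*)}=\frac{w^2+w\sum_{a,c}z_a\bar z_c|Q_{ac}|^2+s_1s_2|\det Q|^2}{\det(1+QQ^*)},\tag{4.3}$$
$$e^{NS}=\frac{\det P(W)}{\det y_1\det y_2},\qquad\Theta=s_1^{-2}\det(1+QQ^*)^2\det\Gamma(M),$$
$$\mathcal A=m(M)_{11}\,\tilde m(A'A)_{22}+\big(p_1(M)A\big)_{12}\big(A'p_2(M)\big)_{21}.$$
By Lemma 4.2, these depend on $X$ only through $W$, $r$, $l$, $z_1$ and $z_2$.

**Proposition 4.3.**
$$D_N(z_1,z_2)=-\frac{c_{N-2}}{\pi^2}\,\mathrm E_\delta\Big[\|\phi\|^{-2}\int e^{NS}\,\Theta\,\mathcal A\;d\lambda(Q)\Big].\tag{4.4}$$

*Proof.* Given $r,l,z_1,z_2$, the law of $X$ is obtained by multiplying the middle block row of (4.1) by $V^*$, with $V$ Haar distributed on $U(N-2)$. Up to one common phase, this turns $\chi(z)$ into $\det(Y-zV)$, and it turns $f(z)\chi(z)$ into $a_0\det(C-zV)$, where $C=Y-a_2a_1^*/a_0$. The case $a_0=0$ follows by continuity.

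Apply Theorem 2.2 with $(C_1,C_2,C_1',C_2')=(C,Y,Y^*,C^*)$. The matrix that appears is a rank two perturbation of the doubled matrix
$$\mathcal M=\begin{pmatrix}Y&A\\-A'&Y^*\end{pmatrix},\qquad\mathcal M^{-1}=\begin{pmatrix}Y^*(YY^*+M)^{-1}&-(Y^*Y+M)^{-1}A\\A'(YY^*+M)^{-1}&Y(Y^*Y+A'A)^{-1}\end{pmatrix},$$
where tensor products with identities are omitted. By the determinant lemma, $|a_0|^2$ times its determinant is $\mathcal A\det\mathcal M$. Finally $\det\mathcal M=\det(Y^*Y+M)$, which Lemma 4.2 evaluates. ∎

Note that $\mathcal A\det\mathcal M$ is the determinant of $\mathcal M$ bordered by two rows and two columns, with entries taken from $a_0,a_1,a_2$ and their conjugates.

## 5. Lemmas on the two integrals

### 5.1. The integral over the vectors

**Lemma 5.1.** *Let $\xi$ be uniform on the unit sphere of $\mathbb C^n$. Let $q$ be self-adjoint, with $\|q\|\le C$, $\mathrm{tr}\,q^2\ge1/C$ and $|\mathrm{tr}\,q|\le Cn^{-1/2}$. Then, uniformly in $q$,*
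$$\mathrm E\,\delta(\xi^*q\xi)=(1+o(1))\sqrt{\frac n{2\pi\,\mathrm{tr}\,q^2}}\,\exp\Big(-\frac{n(\mathrm{tr}\,q)^2}{2\,\mathrm{tr}\,q^2}\Big).$$
*Under the normalized measure, uniformly for bounded matrices $J$ and bounded vectors $v,v'$,*
$$\mathrm E|\xi^*J\xi-\mathrm{tr}\,J|^2=O(n^{-1}),\qquad\mathrm E|v^*\xi|^4=O(n^{-2}),\qquad n\,\mathrm E\,(v^*\xi)(\xi^*v')=v^*v'+o(1).$$

*Proof.* Let $g$ be a standard complex Gaussian vector, and let $h$ be a homogeneous polynomial of bidegree $(d,d)$. Since $\|g\|$ is independent of $g/\|g\|$,
$$\mathrm E\|g\|^{2d-2}\;\mathrm E[\delta(\xi^*q\xi)h(\xi)]=\mathrm E[\delta(g^*qg)h(g)]=\frac1{2\pi\sqrt n}\int_{\mathbb R}\det\Sigma_\theta\;\mathcal W_\theta(h)\,d\theta .$$
Here $\Sigma_\theta=(1-i\theta q/\sqrt n)^{-1}$, and $\mathcal W_\theta$ is given by Wick's rule with covariance $\Sigma_\theta$.

A positive proportion of the eigenvalues of $q$ is bounded away from zero, so $|\det\Sigma_\theta|\le(1+c\theta^2/n)^{-cn}$. For fixed $\theta$,
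$$\det\Sigma_\theta=\exp\big(i\theta\sqrt n\,\mathrm{tr}\,q-\tfrac12\theta^2\,\mathrm{tr}\,q^2\big)+o(1).$$
Moreover $\|\Sigma_\theta\|\le1$ and $\|\Sigma_\theta-1\|\le C|\theta|/\sqrt n$.

Take in turn $h=1$, $|g^*(J-\mathrm{tr}\,J)g|^2$, $|v^*g|^4$ and $(v^*g)(g^*v')$. Then $\mathcal W_\theta(h)$ is $1$, $O(n(1+\theta^2))$, $O(1)$ and $v^*\Sigma_\theta v'$ respectively. Dominated convergence finishes the proof. ∎

In the rest of this section and in Section 6 we take $F_i=F(s_i)$. We write $\partial_i=\partial/\partial F_i$, regarding $s_i$ and $t_i$ as functions of $F_i$.

**Lemma 5.2.** *Let $z_1,z_2$ stay in a compact subset of $\mathcal R$. The mass of $\mathrm E_\delta$ is $(1+o(1))N/(2\pi\sqrt{\nu_{11}\nu_{22}})$. There is a fixed complex neighbourhood $\mathcal U$ of an interval containing $t_1,t_2$ on which $\Gamma^{\pm1}$, $p_1$ and $p_2$ are uniformly bounded. The factor $\|\phi\|^{-2}$ is also bounded.*

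*Under the normalized measure, the following hold with errors tending to zero in probability, uniformly on $\mathcal U$:*
$$\|\phi\|^2\approx B_{12},\qquad\Gamma(t)\approx\frac{s_1}{\varkappa}\,k(t,t_1)k(t,t_2),\qquad t+s_i+tp_i(t)\approx\frac{1-F_i}{k(t,t_i)}.\tag{5.1}$$
*Finally, $\sqrt N\sup_{\mathcal U}|m|$ is bounded in $L^4$, and*
$$N\,\mathrm E\,m(t_1)\overline{m(t_2)}=-b\,\partial_1\partial_2\log b+o(1).\tag{5.2}$$

*Proof.* For real $t>0$ we have $1-tG_{rr}=r^*WGr\ge s_1/(\|W\|+t)$ and $G_{ll}\ge1/(\|W\|+t)$. So $\Gamma\ge c$ on the interval, and by a Lipschitz bound $|\Gamma|\ge c/2$ nearby. Likewise $\|\phi\|^2=r^*(W/y_2)r/s_1\ge c$. The bounds on $p_i$ follow from their definition.

Apply Lemma 5.1 first to $\eta$, with $q_2$ compressed to $\phi^\perp$, and then to $\xi$. This gives the mass, the value of $\|\phi\|^2$, and
$$1-tG_{rr}\approx\frac{s_1k(t,t_1)}{1-F_1},\qquad G_{ll}\approx\frac{k(t,t_2)}{1-F_2},\qquad G_{rl}=\sqrt{s_1}\,\phi^*G\eta=O_{L^4}(N^{-1/2}).$$
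Cauchy's formula makes these uniform in $t$ after shrinking $\mathcal U$. Lemma 4.2 then gives (5.1) and the bound on $m$.

Since $\eta\perp\phi$, the last assertion of Lemma 5.1 gives, with $k=k(t_1,t_2)$,
$$N\,\mathrm E\,G_{rl}(t_1)\overline{G_{rl}(t_2)}=\frac{s_1}\varkappa\Big(\partial_{t_1}\partial_{t_2}k-\frac{\partial_{t_1}k\,\partial_{t_2}k}k\Big)+o(1).$$
Multiply by $s_1/(\Gamma(t_1)\Gamma(t_2))$ and use $k(t_i,t_i)=dF_i/dt_i$. The result is $(\varkappa/k)\,\partial_1\partial_2\log k$, which is the right side of (5.2). ∎

Taking $t=t_i$ in (5.1) and differentiating $t_i=s_iF_i/(1-F_i)$, we also get
$$p_i(t_i)\approx(1-F_i)\sigma_i,\qquad\text{where }\ \sigma_i=\partial_i\log s_i=\frac1{s_iF'(s_i)}.\tag{5.3}$$

### 5.2. The integral over $Q$

**Lemma 5.3.** *Suppose that $z_1$ and $z_2$ converge as $N\to\infty$. Define a set $\mathcal S$, using the limiting values of the $\tau_i$, as follows.*

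* *(a) If the limits are equal and lie in $\mathcal R$, then $\mathcal S=\sqrt{\tau_1}\,U(2)$.*
* *(b) If they are distinct and lie in $\mathcal R$, then $\mathcal S$ consists of the diagonal matrices with $|Q_{ii}|^2=\tau_i$.*
* *(c) If both equal $r_+$ and we take $F_1=F_2=1$, then $\mathcal S$ is the point $Q^{-1}=0$.*

*Outside any fixed neighbourhood of $\mathcal S$ we have $|e^{NS}\Theta\mathcal A|\le e^{-cN}$ for large $N$, uniformly in $r$ and $l$.*

*Proof.* By the singular value decomposition of $Y$, the matrix $\mathcal M$ is equivalent to a direct sum of $4\times4$ blocks, one for each eigenvalue $w'$ of $Y^*Y$. The block has determinant $P(w')\det(1+QQ^*)$, and each of its minors is $O(\det(1+QQ^*))$.

Expand the bordered determinant along its borders. There are $O(N^4)$ terms, and in each non-zero term at most two blocks are incomplete. By interlacing, the distribution of the $w'$ tends to $\mu$. Hence for each $\epsilon>0$, uniformly in $Q$, $r$ and $l$,
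$$\frac1N\log|e^{NS}\Theta\mathcal A|\le\int\log(|P|+\epsilon)\,d\mu-L(s_1)-L(s_2)+o(1).$$
Here, and for the rest of this proof, $z_1,z_2$ denote the limits. In case (c), $L(r_+^2)=\log r_+^2$.

Let $\alpha_1\ge\alpha_2$ be the eigenvalues of $QQ^*$, and let $\beta_1\ge\beta_2$ be those of $|Z|Q|Z|Q^*$. We can write $\beta_j=\hat s_j\alpha_j$, where the $\hat s_j$ lie between $s_1$ and $s_2$ and $\hat s_1\hat s_2=s_1s_2$. Put $f_j=\alpha_j/(1+\alpha_j)$. The triangle inequality in (4.3) gives
$$|P(w)|\le\prod_{j=1}^2\big((1-f_j)w+f_j\hat s_j\big).\tag{5.4}$$
By the definition and convexity of $L$,
$$\int\log|P|\,d\mu\le L(\hat s_1)+L(\hat s_2)\le L(s_1)+L(s_2).$$
The last two inequalities are equalities only if $\{\hat s_1,\hat s_2\}=\{s_1,s_2\}$ and $f_j=F(\hat s_j)$, where $F=1$ in case (c).

Suppose the lemma fails. Then there are $\epsilon_n\to0$ and matrices $Q_n$ outside the neighbourhood with $\liminf\int\log(|P|+\epsilon_n)\,d\mu\ge L(s_1)+L(s_2)$. The parameters $(f_j,\hat s_j)$ lie in a compact set, and their limit points satisfy the conditions for equality.

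In case (c) this means $Q_n^{-1}\to0$, a contradiction. Otherwise $Q_n$ is bounded, and a limit point $Q$ also gives equality in (5.4) for $\mu$-almost every $w$. There are two possibilities.

* If $s_1<s_2$, then $f_1\ge f_2$ forces $\hat s_1=s_2$. So $\||Z|^{1/2}Q|Z|^{1/2}\|=|z_2|\,\|Q\|$. This implies $|Q_{22}|=\|Q\|$, so $Q$ is diagonal. The case $s_2<s_1$ is symmetric.
* If $s_1=s_2$, then $Q\in\sqrt{\tau_1}\,U(2)$. When $z_1\ne z_2$, equality in (5.4) at some $w>0$ also forces $Q_{12}=Q_{21}=0$.

In each case $Q\in\mathcal S$, a contradiction. ∎

## 6. The bulk

We now prove Theorem 3.2. By compactness we may assume that $z_1$ and $z_2$ converge. By Lemma 5.3 we may restrict (4.4) to a small neighbourhood of $\mathcal S$. On $\mathcal S$, (5.1) gives $\Theta\approx B_{11}B_{22}B_{12}^2$. So the leading term of (4.4) will be
$$-\frac{N^5B_{11}B_{22}B_{12}}{2\pi^7\sqrt{\nu_{11}\nu_{22}}}\;\mathrm E\int e^{NS}\mathcal A\,d\lambda,\tag{6.1}$$
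where $\mathrm E$ is the normalized expectation. The domination bounds below justify this replacement.

Put
$$K=QQ^*(1+QQ^*)^{-1},\qquad H=K-\mathrm{diag}(F_1,F_2),\qquad\pi_{ac}=\frac{|Q_{ac}|^2}{\det(1+QQ^*)}.$$
If we replace $z_a\bar z_c$ by $s_a$ in (4.3), we obtain $\det\big(w(1-K)+\mathrm{diag}(s_1,s_2)K\big)$. Therefore
$$\frac{P(w)}{y_1y_2}=\det\big(1-\mathrm{diag}(q_1,q_2)H\big)+\frac{w}{y_1y_2}\,\mathcal E,\qquad\mathcal E=\bar\omega\,(\pi_{21}z_2-\pi_{12}z_1).\tag{6.2}$$
Near $\mathcal S$ this is close to $1$, and $S$ is the average of its logarithm.

### 6.1. Points that merge

Suppose $\omega\to0$, at any rate. Write $z,s,F,F',B,\nu$ for $z_1,s_1,F_1,F'(s_1),B_{11},\nu_{11}$.

Use the polar coordinates $Q=K^{1/2}(1-K)^{-1/2}V$. In these, $d\lambda=\pi^3\,dH\,dV$, where $dH=dH_{11}\,dH_{22}\,d^2H_{12}$ and $dV$ is Haar probability measure on $U(2)$. The variable $x=|V_{21}|^2$ is uniform on $[0,1]$. Put
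$$d^2=\|H\|^2+|\omega|^2x,\qquad\epsilon=\|H\|+|\omega|,\qquad\Lambda=E_{11}-VE_{11}V^*,$$
where $E_{11}$ is the matrix unit. Then $\mathrm{Tr}\,\Lambda^2=2x$.

We have $\mathcal E=-|\omega|^2\pi_{21}-\bar\omega z(\pi_{12}-\pi_{21})$, and
$$\pi_{12}-\pi_{21}=K_{11}-(V^*KV)_{11}=x(F_1-F_2)+\mathrm{Tr}\,H\Lambda .$$
Also $Q_{21}=\sqrt{\tau_2}\,V_{21}+O(\|H\|)$, and similarly for $Q_{12}$. In particular $\mathcal E=O(|\omega|d)$. Expanding the logarithm of (6.2) and using $\langle q_i\rangle=0$, we get $S=S_2+O(\epsilon d^2)$, where
$$S_2=-\frac\nu2\mathrm{Tr}\,H^2-BF(1-F)|\omega|^2x-B\,\bar\omega z\,\big(F'(\omega\bar z+\bar\omega z)\,x+\mathrm{Tr}\,H\Lambda\big).$$
Put $\gamma=\mathrm{Re}(\bar\omega z)$. Since $B=\nu F'$,
$$\mathrm{Re}\,S_2=-\frac\nu2\mathrm{Tr}(H+F'\gamma\Lambda)^2-BF'\gamma^2x-BF(1-F)|\omega|^2x\le-cd^2 .$$
So $|e^{NS}|\le e^{-cNd^2/2}$ on a small enough neighbourhood. By (2.1), $sB+F(1-F)\nu=1$, and completing the square gives
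$$\int e^{NS_2}\,dH=\frac{2\pi^2}{N^2\nu^2}\,e^{-NF'|\omega|^2x}.$$

Next we expand $\mathcal A$. We have $M=t_1+O(\epsilon)$, and the off-diagonal entries of $M$ are $O(d)$. Hence
$$\mathcal A=t_1\,p_1(t_1)p_2(t_1)\,x+O\big(\epsilon x+d\sqrt x+d^2+\sup\nolimits_{\mathcal U}|m|^2\big).$$
By (5.3), the coefficient of $x$ is $F(1-F)/(sF'^2)$, up to an error tending to zero in probability.

Rescale $H$ by $N^{-1/2}$ and $x$ by $x_0=(1+N|\omega|^2)^{-1}$. Then $d^2$ and $\sup|m|^2$ are of order $1/N$. This is $o(x_0)$ because $\omega\to0$. Dominated convergence in (4.4) and (6.1) now gives
$$D_N=-(1+o(1))\,\frac{N^3}{\pi^2}\,\frac{F'F(1-F)}{s}\int_0^1xe^{-NF'|\omega|^2x}\,dx .$$
Since $F'=\pi\rho$ and $\mathcal K(z,z)=F(1-F)/(sF')$, this is Theorem 3.2 in the present case.

### 6.2. Points that stay apart

Suppose now that $\omega$ has a non-zero limit. The integrand is unchanged when $Q$ is multiplied on either side by a diagonal unitary. So we may take $Q_{11},Q_{22}>0$, and we write $Q_{12}=\alpha$ and $Q_{21}=\bar\beta$. To leading order near $\mathcal S$,
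$$d\lambda=\pi^2\varkappa^2\,dH_{11}\,dH_{22}\,d^2\alpha\,d^2\beta,\qquad H_{12}=\varkappa(\sqrt{\tau_2}\,\alpha+\sqrt{\tau_1}\,\beta),$$
$$\mathcal E=\varkappa\big((\zeta-s_1)|\alpha|^2+(\bar\zeta-s_2)|\beta|^2\big).$$

By (6.2), the quadratic part of $S$ is $-\frac12\sum_i\nu_{ii}H_{ii}^2-\nu_{12}|H_{12}|^2+B_{12}\mathcal E$. Identity (2.1) says that $b-s_1=b\nu_{12}\varkappa\tau_2$ and $b-s_2=b\nu_{12}\varkappa\tau_1$. So the quadratic part equals
$$-\frac12\sum_i\nu_{ii}H_{ii}^2-\frac\varkappa b\,(\bar\alpha,\bar\beta)\begin{pmatrix}b-\zeta&c_0\\c_0&b-\bar\zeta\end{pmatrix}\binom\alpha\beta,\qquad c_0=\sqrt{(b-s_1)(b-s_2)} .$$
The matrix has determinant $b|\omega|^2$. Its Hermitian part is positive definite, because
$$b-\mathrm{Re}\,\zeta\ge b-\sqrt{s_1s_2}\ge c_0,$$
and both inequalities are equalities only if $z_1=z_2$.

We also have $\mathcal A=O(|\alpha|^2+|\beta|^2+\sup_{\mathcal U}|m|^2)$. So Laplace's method applies to $N\mathcal A$, with all four variables rescaled by $N^{-1/2}$. The Gaussian integral has mass $2\pi^5b/(N^3\sqrt{\nu_{11}\nu_{22}}\,|\omega|^2)$, and (6.1) gives
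$$D_N=-\frac{N^2F'(s_1)F'(s_2)}{\pi^2|\omega|^2}\,\big([\mathcal A]+o(N^{-1})\big).\tag{6.3}$$
Here $[\,\cdot\,]$ is the average of the leading term over $r$, $l$ and the Gaussian variables. The covariances of the latter are
$$[|\alpha|^2]=\frac{b-\bar\zeta}{N\varkappa|\omega|^2},\qquad[|\beta|^2]=\frac{b-\zeta}{N\varkappa|\omega|^2},\qquad[\alpha\bar\beta]=[\beta\bar\alpha]=\frac{-c_0}{N\varkappa|\omega|^2}.$$

It remains to compute $[\mathcal A]$. The leading part of its first term is $m(t_1)\overline{m(t_2)}$, whose mean is given by (5.2).

For the second term, put $\ell_i=\partial_i\log b$ and $\tilde\ell_i=\ell_i-\sigma_i$, and write $p[t_1,t_2]$ for a divided difference. Since $k$ is the divided difference of $F$ as a function of $t$,
$$\partial_1\log k(t_1,t_2)=-\frac{k(t_1,t_1)^{-1}-k(t_2,t_1)^{-1}}{t_1-t_2},$$
and symmetrically for $\partial_2$. So (5.1) and (5.3) give
$$(tp_i)[t_1,t_2]\approx(1-F_i)\ell_i,\qquad p_1[t_1,t_2]\approx\frac{(1-F_1)\tilde\ell_1}{t_2},\qquad p_2[t_1,t_2]\approx\frac{(1-F_2)\tilde\ell_2}{t_1}.$$
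To first order,
$$M_{12}=z_1(\sqrt{\tau_1}\,\bar z_1\beta+\sqrt{\tau_2}\,\bar z_2\alpha),\qquad M_{21}=z_2(\sqrt{\tau_1}\,\bar z_1\bar\beta+\sqrt{\tau_2}\,\bar z_2\bar\alpha),$$
and the off-diagonal entries of $p(M)$ are $p[t_1,t_2]$ times those of $M$. Hence
$$(p_1(M)A)_{12}\approx(1-F_1)\Big(\ell_1z_1\alpha+\tilde\ell_1\sqrt{\tfrac{\tau_1}{\tau_2}}\,\frac{s_1}{\bar z_2}\,\beta\Big),$$
$$(A'p_2(M))_{21}\approx(1-F_2)\Big(\ell_2\bar z_2\bar\alpha+\tilde\ell_2\sqrt{\tfrac{\tau_2}{\tau_1}}\,\frac{s_2}{z_1}\,\bar\beta\Big).$$
We have $c_0\sqrt{\tau_2/\tau_1}=b-s_1$ and $c_0\sqrt{\tau_1/\tau_2}=b-s_2$. Adding the two terms of $\mathcal A$, we obtain, up to $o(1)$,
$$\begin{aligned}N|\omega|^2[\mathcal A]={}&-|\omega|^2(\partial_1\partial_2b-b\,\ell_1\ell_2)+\ell_1\ell_2\,\zeta(b-\bar\zeta)+\tilde\ell_1\tilde\ell_2\,\bar\zeta(b-\zeta)\\&-\ell_1\tilde\ell_2\,s_2(b-s_1)-\tilde\ell_1\ell_2\,s_1(b-s_2)\\
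={}&-|\omega|^2\partial_1\partial_2b+\sigma_2(s_2-\bar\zeta)\,\partial_1b+\sigma_1(s_1-\bar\zeta)\,\partial_2b+\sigma_1\sigma_2(b\bar\zeta-s_1s_2).\end{aligned}$$
Multiply by $F'(s_1)F'(s_2)$. This converts each $\partial_i$ into $\partial/\partial s_i$ and each $\sigma_i$ into $1/s_i$, and the result is $\mathcal K(z_1,z_2)$. So (6.3) reads
$$D_N=-\frac{N\,(\mathcal K+o(1))}{\pi^2|\omega|^4}.$$
As $x^2\Phi(x)\to1$ when $x\to\infty$, this completes the proof of Theorem 3.2. ∎

## 7. The edge

We prove Theorem 3.4. Take $F_1=F_2=1$ in Section 4, and write $s=r_+^2$. Then $r=\xi$, $l=(W/s_2)^{1/2}\eta$ and $\|\phi\|^{-2}=s_2$.

We have $\mathrm{tr}\,q_i=-2\,\mathrm{Re}\,u_i\sqrt{\nu_N/N}+O(1/N)$ and $\mathrm{tr}\,q_i^2\to\nu$. By Lemma 5.1, the mass of $\mathrm E_\delta$ is
$$(1+o(1))\,\frac N{2\pi\nu}\,e^{-2(\mathrm{Re}\,u_1)^2-2(\mathrm{Re}\,u_2)^2}.$$
The same lemma shows that $a_0=r^*Wl/\bar z_1$ tends to $0$ in probability. It also shows that
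$$\|a_1\|^2=r^*W^2r/s_1-s_1-|a_0|^2\quad\text{and}\quad\|a_2\|^2=l^*Wl-s_2-|a_0|^2$$
both tend to $s\nu$ in probability.

By Lemma 5.3 we may assume that $\hat Q=Q^{-1}$ is small, and inversion preserves $d\lambda$. Uniformly near $t=\infty$,
$$\Gamma(t)/s_1=t^{-2}\big(1+O(1/t)\big),\qquad p_i(t)=\|a_i\|^2/t+O(t^{-2}).$$
Since $G_{rl}=-t^{-1}r^*WGl$, the supremum of $|m|$ near $t=\infty$ is $O(N^{-1/2})$ in $L^4$.

Now $M^{-1}A=\hat Q^*(Z^*)^{-1}$ and $A'M^{-1}=\hat QZ^{-1}$. Therefore
$$\Theta=\frac{1+O(\|\hat Q\|^2)}{(s_1s_2)^{2}},\qquad\mathcal A=\frac{\|a_1\|^2\|a_2\|^2}{z_1\bar z_2}\,|\hat Q_{21}|^2+O\big(\|\hat Q\|^4+\sup|m|^2\big).$$
Moreover $S=\langle\log\det(1+wM^{-1})\rangle-\log\det(1+\hat Q^*\hat Q)$, so
$$S=\sum_{a,c}\Big(\frac{r_N^2}{\bar z_az_c}-1\Big)|\hat Q_{ac}|^2-\frac{\nu_N}2\mathrm{Tr}(\hat Q^*\hat Q)^2+O\big(N^{-1/2}\|\hat Q\|^4+\|\hat Q\|^6\big).$$

Put $\hat Q=(N\nu_N)^{-1/4}J$. Then $NS$ converges to the exponent in the definition of $\Psi$, and $\mathrm{Re}\,NS\le C\|J\|^2-c\|J\|^4$. Dominated convergence applies in (4.4). The constant in front of the Gaussian factor and the integral over $J$ is asymptotic to
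$$-\frac{N^4}{\pi^6}\cdot\frac N{2\pi\nu}\cdot s\cdot s^{-4}\cdot s\nu^2\cdot(N\nu)^{-5/2}=-\frac{N^{5/2}}{2\pi^7s^2\nu^{3/2}},$$
as claimed. ∎

## 8. Examples and remarks

A bi-unitarily invariant matrix can be written as $UT$ with $T$ independent of $U$. Our theorems apply to it conditionally on $T$, provided the hypotheses of Section 2.1 hold almost surely. The examples are meant in this sense.

**Example 8.1** (Circular operator). Here $F(s)=s$ and $b=s_1+s_2-s_1s_2$. Hence $\mathcal K=1-z_1\bar z_2$, and Theorem 3.2 gives the formulas of Chalker and Mehlig [6].

**Example 8.2** (Products of circular operators). For a product of $n$ independent Ginibre matrices, $F(s)=s^{1/n}$ and $\nu=n$. Thus
$$b=\frac{F_1^{n+1}(1-F_2)-F_2^{n+1}(1-F_1)}{F_1-F_2}.$$
For $n=2$ this gives
$$\mathcal K=\frac{|z_1+z_2|^2+4|z_1z_2|-2(|z_1|+|z_2|)(z_1\bar z_2+|z_1z_2|)}{4|z_1z_2|}.$$
So the macroscopic limit depends on $n$, while the profiles $\Phi$ and $\Psi$ do not.

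**Remark 8.3** (The determining sequence). Let $(\beta_n)$ be the determining sequence of the limiting $R$-diagonal operator, and put $\mathcal B(x)=\sum_n\beta_nx^n$. Near the outer circle, the first order relation in [2, Thm. 3.7] reads $\mathcal B(x_i)=F_i-1$, where $x_i=-\pi O_1(z_i)$. Then (2.2) becomes
$$b=s_1(1-F_2)+s_2(1-F_1)+s_1s_2\,\frac{x_1-x_2}{\mathcal B(x_1)-\mathcal B(x_2)}.$$
Thus the two eigenvalues are coupled through the divided difference of the determining series.

**Remark 8.4** (Scope). The assumption that $\mu$ is not a point mass cannot be dropped: if $T=1$, then $X$ is unitary and $D_N=0$. We have not treated real matrices, unbounded singular values, or the integrability needed to average over a random $T$. The conjectures of [15] are also stated for ensembles that are not bi-unitarily invariant, and we make no claim about those.
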